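\documentclass{amsart}
\usepackage{amsmath,amssymb,tikz}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{\mathcal A}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}\newcommand{\bu}{\mathbf u}

\title[One dimensional quantum Zakharov system]{On the range of well-posedness for the one dimensional quantum Zakharov system}
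\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the one dimensional quantum Zakharov system with data in $H^k\oplus H^l\oplus H^{l-2}$. We prove that it has an analytic local flow exactly when $-3/2\le l\le 2k+3/2$ and $|k-l|\le4$. Well-posedness continues below $l=-3/2$, for suitable $k$ down to $l>-29/14$, with a flow that is continuous but not uniformly continuous. The solutions are global when $k\ge0$. Together with our ill-posedness results, this decides local well-posedness for all $(k,l)$ outside a bounded subset of the strip $-5/2\le l<-3/2$.
\end{abstract}

\maketitle

\section{Introduction}

We consider the Cauchy problem
\begin{subequations}\label{qz}
\begin{align}
&iE_t+E_{xx}-\varepsilon^2E_{xxxx}=nE,\\
&n_{tt}-n_{xx}+\varepsilon^2n_{xxxx}=(|E|^2)_{xx},\\
&(E,n,n_t)|_{t=0}=(E_0,n_0,n_1)\in\cX^{k,l}:=H^k\oplus H^l\oplus H^{l-2}
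\end{align}
\end{subequations}
on the real line, with $0<\varepsilon\le1$ fixed. The electric field envelope $E$ is complex and the density fluctuation $n$ is real. The system was derived in \cite{GHOG} as a quantum correction to Zakharov's model of Langmuir waves \cite{Z}, which is the case $\varepsilon=0$.

Guo, Zhang and Guo \cite{GZG} solved \eqref{qz} globally in and above the energy space. Jiang, Lin and Shao \cite{JLS} adapted the method of Ginibre, Tsutsumi and Velo \cite{GTV} and proved local well-posedness in
\[
\mathbb A=\{|k-l|<\tfrac32,\ k\ge0\}\cup\{-\tfrac32-k<l<2k+\tfrac32,\ -\tfrac34<k<0\}.
\]
They left open whether the corner $(-\frac34,-\frac34)$ is optimal. Fang, Shih and Wang \cite{FSW} enlarged this region. Chen, Fang and Wang \cite{CFW} proved global well-posedness for $k=0$ and $|l|\le\frac32$, with counterexamples at the boundary of that range. See \cite{FN} for $L^2$ data in general dimension and \cite{Ch} for the periodic problem. All these low regularity results rest on contraction arguments, which give an analytic flow.

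Data in $H^\infty$ have unique global smooth solutions. We call \eqref{qz} \emph{locally well-posed} in $\cX^{k,l}$ if for each ball $B\subset\cX^{k,l}$ there is $T>0$ such that this solution map extends to a continuous map $B\to C([-T,T];\cX^{k,l})$. The extension is then unique. We call \eqref{qz} \emph{globally well-posed} if $T$ can be taken arbitrary.

\begin{thm}\label{main}
The system \eqref{qz} is locally well-posed in $\cX^{k,l}$ for every $(k,l)$ in
\[
\mathbb B=\Big\{|k-l|\le4,\quad l\le2k+\frac32,\quad k+l\ge-3,\quad k\le5l+12,\quad l>-\frac{29}{14}\Big\}.
\]
If moreover $k\ge0$, it is globally well-posed. If $(k,l)\in\mathbb B$ and $l\ge-\frac32$, the solution map is real analytic.
\end{thm}

\begin{thm}\label{ill}
Let $T>0$ and let $B\subset\cX^{k,l}$ be a ball centered at the origin. Consider the solution map from smooth data in $B$ to $C([-T,T];\cX^{k,l})$.
\begin{enumerate}
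\item[(i)] It has no continuous extension to $B$ if $|k-l|>4$, or $l>2k+\frac32$, or $k<-\frac32$, or $l<-\frac52$.
\item[(ii)] It is not uniformly continuous if $l<-\frac32$.
\end{enumerate}
\end{thm}

\begin{cor}\label{cor}
The system has an analytic local flow in $\cX^{k,l}$ if and only if
\[
-\tfrac32\le l\le2k+\tfrac32,\qquad|k-l|\le4.
\]
If $l\ge-\frac32$, or $k\ge2$, or both $k\ge-1$ and $l\ge-2$, then it is locally well-posed if and only if $l\le2k+\frac32$ and $|k-l|\le4$.
\end{cor}

\begin{figure}[ht]
\begin{tikzpicture}[scale=.55]
\fill[gray!15] (3,7)--(2.5,6.5)--(-1.5,-1.5)--(2.5,-1.5)--(6,2)--(6,7)--cycle;
\fill[gray!60] (-1.5,-1.5)--(-.929,-2.071)--(1.643,-2.071)--(2,-2)--(2.5,-1.5)--cycle;
\draw[dashed] (5.5,7)--(0,1.5)--(-.75,0)--(-.75,-.75)--(0,-1.5)--(6,4.5);
\draw[dotted,thick] (-1.5,-1.5)--(-1.5,-2.5)--(1.5,-2.5)--(2,-2);
\draw[->] (-3,0)--(6.5,0) node[right]{$k$};
\draw[->] (0,-3)--(0,7) node[above]{$l$};
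\node[left] at (-1.5,-1.5) {\tiny$(-\frac32,-\frac32)$};
\node[left] at (2.5,6.5) {\tiny$(\frac52,\frac{13}2)$};
\node[right] at (2,-2.2) {\tiny$(2,-2)$};
\end{tikzpicture}
\caption{Range of $k,l$. The flow is analytic in the light region and continuous in the dark region. The dashed line bounds $\mathbb A$, and the dotted line encloses the undecided pairs.}
\end{figure}

\begin{rem}
The lowest admissible $k$ is thus $-\frac32$. By Corollary \ref{cor}, every range that can be reached by a contraction argument in the norm of the data lies in $\mathbb B\cap\{l\ge-\frac32\}$. This applies to the range of \cite{FSW}, whose exact form we have not been able to consult.
\end{rem}

\begin{rem}
The classification is not complete. We do not decide the pairs outside $\mathbb B$ with $-\frac32\le k\le l+4$ and $-\frac52\le l<-\frac32$, and we do not claim that the last three conditions in $\mathbb B$ are necessary. The number $29/14$ comes from our estimate for two waves of equal speed. Our constants are not uniform as $\varepsilon\to0$.
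\end{rem}

The proof treats the free part of $n$ as a given potential. For $l<-\frac32$ this potential reflects a Schr\"odinger wave of frequency $K$ in time $K^{3+2l}$, so it is not a perturbation. We solve this reflection by an energy estimate, on time scales that depend on the frequency as in \cite{CCT,IKT,KT}. Interactions between distant frequencies are nonresonant, and we invert them by normal forms \cite{Sh}. Normal forms were used in \cite{CLS,CD} to reach sharp off-diagonal ranges for other coupled systems, and temporal frequency plays a similar role for the Zakharov system in \cite{CHN}. The nonlinear part of $n$ turns out to be as regular as $E$, and it can be handled by iteration. Global existence follows from conservation of mass, as in \cite{CHT,CFW,FN}. The counterexamples use the Wiener algebra as in \cite{Ki}, and resonant data like those of Holmer \cite{Ho}.

Section 2 recalls the conservation of mass and the estimates for free waves. Section 3 states four key lemmas, and Section 4 deduces Theorem \ref{main} from them. The lemmas are proved in Sections 5 and 6. Section 7 proves Theorem \ref{ill}.

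\medskip
\noindent{\bf Notation.} The letters $J,K,M,N,R$ denote dyadic numbers $\ge1$, and $\lr\xi=1+|\xi|$. We write $X\approx Y$ if $X\lesssim Y\lesssim X$. Fix an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on $[-1,1]$. Let $P_{\le K}=\chi(D/K)$, with $P_{\le a}=0$ for $a<1$, and let $f_K=P_Kf=(P_{\le K}-P_{\le K/2})f$. The \emph{size} of a space-time frequency $(\tau,\xi)$ is $\lr\xi+|\tau|^{1/4}$. We define $\Delta_R$ in the same way from $\Delta_{\le R}=\chi(D/R)\chi(D_t/R^4)$. In $L^pX$ the first norm is in time, and $\|\cdot\|_2$ is the norm of $L^2_{t,x}$.

\section{Conservation law and free waves}

Put $u=E$ and
\[
\phi(\xi)=\xi^2+\varepsilon^2\xi^4,\qquad\omega=\sqrt\phi,\qquad m(\xi)=\xi^2/\omega(\xi)\approx\min(1,|\xi|).
\]
Let $L=i\partial_t-\phi(D)$, $S(t)=e^{-it\phi(D)}$, $W(t)=e^{-it\omega(D)}$ and
\[
\cW(u,v)(t)=-i\int_0^tW(t-s)\,m(D)(u\bar v)(s)\,ds .
\]
With $n^0=\cos(t\omega(D))n_0+\omega(D)^{-1}\sin(t\omega(D))n_1$, the system becomes
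\begin{equation}\label{sys}
Lu=nu,\qquad n=n^0+\re\cW(u,u),\qquad n_t=n^0_t+\omega(D)\im\cW(u,u).
\end{equation}
Since $H^s$ is an algebra for $s>\frac12$, smooth data have unique maximal smooth solutions. The a priori bound at the end of Section 4 shows that they are global. They satisfy
\begin{equation}\label{mass}
\|u(t)\|_{L^2}=\|E_0\|_{L^2},\qquad\|\cW(u,u)(t)\|_{L^2}\lesssim(1+|t|)\|E_0\|_{L^2}^2 .
\end{equation}
The first relation holds because $n$ is real. For the second, note that $\omega(\xi)-\varepsilon\xi^2$ is bounded. Hence $W$ obeys the $L^4L^\infty$ Strichartz estimate of the Schr\"odinger group on unit intervals, and we apply its dual to $|u|^2\in L^\infty L^1$.

We also use the Strichartz and local smoothing estimates of \cite{KPV}:
\begin{equation}\label{str}
\begin{gathered}
\|S(t)f_K\|_{L^4L^\infty}\lesssim K^{-1/2}\|f_K\|_{L^2},\qquad
\|W(t)f_K\|_{L^\infty_xL^2_t}\lesssim K^{-1/2}\|f_K\|_{L^2},\\
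\|S(t)f_K\|_{L^\infty_xL^2_t}\lesssim K^{-3/2}\|f_K\|_{L^2}\quad(K\ge2).
\end{gathered}
\end{equation}
Finally, let $p,q\in\{\pm\phi,\pm\omega\}$ and $|a(\xi,\eta)|^2\le A^2|p'(\xi)-q'(\eta)|$. Then
\begin{equation}\label{bil}
\Big\|\iint e^{ix(\xi+\eta)-it(p(\xi)+q(\eta))}a(\xi,\eta)\hat f(\xi)\hat g(\eta)\,d\xi d\eta\Big\|_2\lesssim A\|f\|_{L^2}\|g\|_{L^2}.
\end{equation}
This standard estimate follows from Plancherel's theorem and the change of variables $(\xi,\eta)\mapsto(\xi+\eta,p(\xi)+q(\eta))$, which has bounded multiplicity off a null set.

\section{Reduction}

Fix a small $c_0>0$ and then a large dyadic $C_0$, both depending only on $\varepsilon$. With $\sigma=\tau+\phi(\xi)$, define the multipliers
\[
\Pi=\sum_K\chi\big(\sigma/(c_0K^4)\big)P_K,\qquad Q=1-\Pi .
\]
On the support of $\Pi$ we have $|\sigma|\le\phi(\xi)/100$ when $|\xi|\ge1$. On the support of $Q\Delta_R$ we have $|\sigma|\approx R^4$. By parabolic scaling, the kernel of $L^{-1}Q\Delta_R$ has $L^1$ norm $O(R^{-4})$.

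The potential will lie in $H^{-\alpha}$. We put $\theta=\max(0,2\alpha-3)$ and use two families of exponents:
\begin{align*}
&\text{(L)}&&\tfrac32\le\alpha<\tfrac{29}{14},&&\alpha-3\le k\le0,&&\kappa=2+\tfrac k3+\delta;\\
&\text{(H)}&&\tfrac12\le\alpha<\tfrac{29}{14},&&k=\min(4-\alpha,12-5\alpha),&&\kappa=\tfrac92-\alpha.
\end{align*}
Here $\delta>0$ is small, depending on $\alpha$ and $k$. Note that $\theta<\frac87$.

For functions on $I_0\times\R$, where $I_0=[-1,1]$, define
\begin{gather*}
\|h\|_K=\|h\|_{L^\infty L^2}+K^{-\theta}\|Lh\|_2,\qquad
\|h\|_{\cH^k}^2=\sum_KK^{2k}\|h_K\|_K^2,\\
\|F\|_K^*=\sup_{I,\ \|v\|_K\le1}\Big|\int_I\lr{F,v}\,dt\Big|,\qquad
\|F\|_{\cN}^2=\sum_KK^{2k}\big(K^{-\theta}\|F_K\|_2+\|F_K\|_K^*\big)^2 .
\end{gather*}
The supremum is over intervals $I\subset I_0$. Clearly $L^2H^k\subset\cN$. We extend $h\in\cH^k$ to all times by continuing it as a free solution and multiplying by $\chi(t)$. This changes its norms by a bounded factor. Let $\cE$ be the space of $e\in C(\R;H^k)$ with finite norm
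\[
\|e\|_{\cE}=\|e\|_{L^\infty H^k}+\Big(\sum_RR^{2\kappa}\|\Delta_Re\|_2^2\Big)^{1/2}.
\]
We seek $u=h+e$ with $\bu=(h,e)\in\cY:=\cH^k\times\cE$.

For the waves we use
\[
\|z\|_{Z^r}^2=\sum_NN^{2r}a_N^2,\qquad a_N=\|z_N(0)\|_{L^2}+\|(i\partial_t-\omega(D))z_N\|_{L^1(\R;L^2)} .
\]
We call $z$ \emph{slow} if its Fourier transform is supported in $|\tau+\omega(\xi)|\le32c_0\lr\xi^4$. Free waves are slow. Put
\[
\beta(N,K)=\begin{cases}K^{\theta/2}\max(N,K^3)^{-1/2},&N\not\approx K^3,\\ K^{\theta/4-1/2},&N\approx K^3,\end{cases}
\qquad\gamma(N,R)=\min(R^{1/2},R^2N^{-1/2}).
\]

\begin{lem}\label{prod}
Let $\nu=\re z$ and $\|h_K\|_K\le1$.
\begin{enumerate}
\item[(i)] We have $\|\nu_Nh_K\|_2\lesssim a_N\beta(N,K)$, and also
\[
\|h_K\|_{L^2L^\infty}\lesssim K^{\theta/4-1/2},\qquad\|h_K\|_{L^\infty_xL^2_t}\lesssim K^{\theta/2-3/2}.
\]
\item[(ii)] Insert a bounded multiplier $a(\eta,\xi)$ in the product $\nu_Nh_K$. If $N\lesssim K$, or if $a$ is supported in $|\omega'(\eta)|\le\frac23|\phi'(\xi)|$, the result has $L^2_{t,x}$ norm
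\[
\lesssim a_NK^{\theta/2-3/2}\|h_K\|_{L^\infty L^2}^{1/2}.
\]
\item[(iii)] $\|\nu_N\Delta_{\le R}g\|_2+\|\Delta_{\le R}(\nu_Ng)\|_2\lesssim a_N\gamma(N,R)\|g\|_2$.
\end{enumerate}
The bounds {\rm(i)} and {\rm(ii)} also hold for translates of $h_K$, and for $\Pi(1_Ih_K)$ with any interval $I$.
\end{lem}

\begin{proof}
By Duhamel's formula and Minkowski's inequality we may assume that $z$ is free. Divide $[-2,2]$ into intervals $I$ of length about $(bK^\theta)^{-1}$, where $b\ge1$. On each $I$, $h_K$ is a superposition of truncated free solutions of total mass
\[
\mu_I=\|h_K\|_{L^\infty L^2}+|I|^{1/2}\|Lh_K\|_{L^2(I\times\R)},\qquad
\sum_I\mu_I^2\lesssim K^\theta\big(b\|h_K\|_{L^\infty L^2}^2+b^{-1}\big).
\]
Apply \eqref{str} and \eqref{bil} on each $I$ and add the squares. For (i) take $b=1$. The relative speed is $\gtrsim\max(N,K^3)$ when $N\not\approx K^3$, and when $N\approx K^3$ we use $\nu_N\in L^\infty L^2$ and $h_K\in L^2L^\infty$. For (ii) take $b=\|h_K\|_{L^\infty L^2}^{-1}$ and note that the relative speed is $\gtrsim K^3$. Bounded frequencies are handled by the Cauchy--Schwarz inequality.

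For the first term in (iii), put $\nu_N$ in $L^\infty L^2$ or in $L^\infty_xL^2_t$ and use Bernstein's inequality in $x$ or in $t$. The second term is its dual. Finally, $\Pi P_K$ is an average of the maps $g\mapsto S(s)g(\cdot-s)$ composed with spatial projections. These maps and translations preserve the hypotheses, up to a shift in time.
\end{proof}

We split multiplication by a real function $\nu$ into off-diagonal and diagonal parts:
\[
\cO_\nu g=\sum_N\big[\nu_NP_{\le N/C_0}g+P_{\le N/C_0}(\nu_Ng)\big],\qquad\cD_\nu g=\nu g-\cO_\nu g .
\]
On the Fourier side $\cD_\nu$ has kernel $d(\xi_1,\xi_2)\hat\nu(\xi_1-\xi_2)$. The function $d$ is real, symmetric, bounded, and supported in $\lr{\xi_1}\approx\lr{\xi_2}$. By Lemma \ref{prod}(ii),
\begin{equation}\label{diag}
\|\cD_\nu h\|_{L^2H^k}\lesssim\|z\|_{Z^{\theta/2-3/2}}\|h\|_{\cH^k},\qquad
\|\cD_\nu h\|_{L^2H^k}\lesssim\|z\|_{Z^{-\alpha}}\|h\|_{\cH^{k+\theta}} .
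\end{equation}
We write $G_\nu(\bu)=\nu e+\cO_\nu h$, so that $\nu u=\cD_\nu h+G_\nu(\bu)$. Products of rough functions are defined by their dyadic expansions, whose convergence is part of the following four lemmas.

\begin{lem}\label{flow}
Assume {\rm(L)} or {\rm(H)}, and let $A>0$. Let $\nu=\re W(t)\psi$, where $\|\psi\|_{H^{-\alpha}}\le A$ and $\hat\psi=0$ on $|\xi|\le N_0$, with $N_0$ large depending on $A$. Then
\[
(L-\cD_\nu)h=F,\qquad h(0)=f
\]
has a unique solution $h=\cS_\psi(f,F)\in\cH^k$, and
\[
\|h\|_{\cH^k}\le C_A(\|f\|_{H^k}+\|F\|_{\cN})
\]
with $C_A$ independent of $N_0$. The operator $\cS_\psi$ is strongly continuous in $\psi\in H^{-\alpha}$. It is analytic under perturbations of $\psi$ in $H^{\theta/2-3/2}$.
\end{lem}

\begin{lem}\label{low}
Assume {\rm(L)}. There is $\delta'>0$ such that, for slow $z$ and $\nu=\re z$,
\[
\|L^{-1}QG_\nu(\bu)\|_{\cE}+\|\Pi G_\nu(\bu)\|_{\cN}\lesssim\|z\|_{Z^{-\alpha-\delta'}}\|\bu\|_{\cY}.
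\]
\end{lem}

\begin{lem}\label{high}
Assume {\rm(H)} and let $\nu=\re W(t)\psi$. Then
\begin{align*}
\|L^{-1}QG_\nu(\bu)\|_{\cE}+\|\Pi\cO_\nu h\|_{\cN}&\lesssim\|\psi\|_{H^{-\alpha}}\|\bu\|_{\cY},\\
\|\Pi(\nu L^{-1}QG_\nu(\bu))\|_{\cN}&\lesssim\|\psi\|_{H^{-\alpha}}^2\|\bu\|_{\cY}.
\end{align*}
\end{lem}

\begin{lem}\label{wave}
Let $r=\min(2k+\frac32-\frac\theta2,\,k+4)$.
\begin{enumerate}
\item[(i)] If $\theta=0$ and $k\ge0$, then $\cW:\cH^k\times\cH^k\to C(I_0;H^r)$ is bounded.
\item[(ii)] Assume {\rm(L)} and $k<0$. Then $\cW:\cY\times\cY\to C(I_0;H^r)$ is bounded. For $T\le1$ there is a decomposition $\cW(u,u')=z+y$ on $I=[-T,T]$, real bilinear in $(\bu,\bu')$ and commuting with spatial translations, in which $z$ is slow and
\[
\|z\|_{Z^k}+\|y\|_{L^2(I;H^2)}\lesssim T^{\delta''}\|\bu\|_{\cY}\|\bu'\|_{\cY}
\]
for some $\delta''>0$.
\end{enumerate}
\end{lem}

\section{Proof of Theorem \ref{main}}

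Given $N_0$, write
\[
n^0=\nu+\nu_0,\qquad\nu=\re W(t)\psi,\qquad\psi=1_{|D|>N_0}\big(n_0+i\omega(D)^{-1}n_1\big).
\]
The remainder $\nu_0$ has frequencies at most $N_0$. It is bounded in every $H^s$ on bounded time intervals.

\medskip
\noindent{\bf Case 1.} $k<0$.
Take $\alpha=\max(\frac32,-l)$. Then (L) holds, $l\le r$, and
\[
k\ge\alpha-3=\tfrac\theta2-\tfrac32\ge-\alpha.
\]
Let the data range over a ball on which their norm and $\|\psi\|_{H^{-\alpha}}$ are less than $A$. Given $\bu\in\cY$, decompose $\cW(u,u)=z+y$ on $I=[-T,T]$ by Lemma \ref{wave}. With $G=G_{\nu+\re z}(\bu)$, define $\Gamma\bu=(h^+,e^+)$ by
\begin{equation}\label{fix}
\begin{aligned}
e^+&=L^{-1}QG,\\
h^+&=\cS_\psi\big(E_0-e^+(0),\ \Pi G+\cD_{\re z}h+1_I(\nu_0+\re y)u\big).
\end{aligned}
\end{equation}
At a fixed point, $u=h+e$ solves \eqref{sys} on $I$ and $u(0)=E_0$.

The map $\Gamma$ is the sum of a constant, a linear term and a cubic term. We estimate them by \eqref{diag} and Lemmas \ref{flow}, \ref{low} and \ref{wave}, using also that $H^2$ multiplies $H^k$. Their norms are at most
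\[
C_A,\qquad C_A\big(N_0^{-\delta'}+C(N_0)T^{1/2}\big),\qquad C_AT^{\delta''}.
\]
Choose $N_0$ large and then $T$ small. Then $\Gamma$ is a contraction on a ball of $\cY$, uniformly in the data. For each $\bu$, $\Gamma\bu$ is continuous in the data by Lemma \ref{flow}, so the fixed point is continuous too. If $l\ge-\frac32$, then $\theta=0$ and $\Gamma$ is analytic in the data, hence so is the fixed point. Lemma \ref{wave} and \eqref{sys} give the same conclusions for $(n,n_t)\in C(I;H^l\oplus H^{l-2})$.

It remains to identify the solution when the data are smooth. For any $\alpha$, $\Gamma$ is analytic under smooth perturbations of the data, and it commutes with translations. The translates of smooth data form a smooth curve. By the implicit function theorem, $a\mapsto\bu(\cdot,\cdot+a)$ is a smooth curve in $\cY$. Thus $u\in C(I;H^\infty)$, and $u$ is the classical solution.

\medskip
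For $k\ge0$ we first solve the linear equation. Let $\cV^k$ be the space of $u\in C(I;H^k)$ with finite norm
\[
\|u\|_{\cV^k}=\|u\|_{L^\infty H^k}+\|u\|_{L^2L^\infty}+\Big(\sum_KK^{2k}\|u_K\|_{L^2L^\infty}^2\Big)^{1/2}.
\]

\begin{lem}\label{lin}
Let $l>-\frac{29}{14}$ and $0\le k\le\min(l+4,5l+12)$, and let $I$ be a bounded interval. The propagator $\cG(\cdot,s)$ of $Lu=n^0u$ extends from smooth $n^0$ to all $(n_0,n_1)\in H^l\oplus H^{l-2}$. It is bounded from $H^k$ to $\cV^k$, uniformly in $s\in I$ and locally uniformly in $(n_0,n_1)$. It is strongly continuous in $(n_0,n_1)$, and analytic if $l\ge-\frac32$.
\end{lem}

\begin{proof}
In case (L) with $k=0$, use \eqref{fix} with $z=y=0$. In case (H) do the same, but replace $\Pi G$ by $\Pi\cO_\nu h+\Pi(\nu e^+)$. This does not change the fixed points. Choose $N_0$ so that $\|\psi\|_{H^{-\alpha}}$ is small for all data near the given ones, and then choose $T$ small. Lemma \ref{high} shows that we again have a contraction. In both cases $\cY$ embeds in $\cV^k$, by Lemma \ref{prod}(i) and because $\kappa\ge k+\frac12$ and $\kappa>\frac12$. Since $|\hat\psi|$ is unchanged by time translation, we can repeat the construction with a fixed step and cover $I$.

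If $l<-\frac32$, take $\alpha=-l$. If $l\ge-\frac32$ and $k\le\frac52$, take $\alpha=\frac32$. In these two cases, interpolation between $k=0$ and the exponent in (H) gives the bounds for $\cG$, and for its Taylor coefficients when $\theta=0$. Strong continuity follows by density. If $\frac52<k\le\frac72$, use (H) with $\alpha=4-k$. For $k>\frac72$ we argue by induction from $(k-1,l-1)$, where $\cG$ is analytic. The step follows from translation invariance, which gives
\[
\partial_x\cG f=\cG\partial_xf+\cG'[\partial_xn^0]f,
\]
where $\cG'$ is the derivative with respect to the potential.
\end{proof}

\noindent{\bf Case 2.} $k\ge0$.
Put $w=\cW(u,u)$. Starting from a time $t_0$, we solve
\begin{align*}
u(t)&=\cG(t,t_0)u(t_0)-i\int_{t_0}^t\cG(t,s)(u\re w)\,ds,\\
w(t)&=W(t-t_0)w(t_0)-i\int_{t_0}^tW(t-s)m(D)|u|^2\,ds
\end{align*}
in $\cV^k\times C(I;H^k)$. The usual paraproduct estimates give
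\begin{equation}\label{tame}
\begin{aligned}
\|u\bar v\|_{L^2H^k}&\lesssim\|u\|_{\cV^k}\|v\|_{\cV^0}+\|u\|_{\cV^0}\|v\|_{\cV^k},\\
\|wu\|_{L^2H^k}&\lesssim\|w\|_{L^\infty H^k}\|u\|_{\cV^0}+\|w\|_{L^\infty L^2}\|u\|_{\cV^k}.
\end{aligned}
\end{equation}
The Duhamel integrals gain a factor $|I|^{1/2}$. So Lemma \ref{lin} gives a contraction on short intervals, with the required dependence on the data.

Fix $T_*$ and consider smooth data near a given point of $\cX^{k,l}$. By \eqref{mass}, $u$ and $w$ are bounded in $L^2$ for $|t|\le T_*$. Hence $\|u\|_{\cV^0}\lesssim1$ on intervals of a fixed small length. The estimates \eqref{tame} are then linear in the $H^k$ level norms. After shortening the intervals, $\|u\|_{H^k}+\|w\|_{H^k}$ grows by at most a fixed factor on each of them. The local construction therefore reaches $\pm T_*$ in finitely many steps.

This finishes the proof if $l\le k$. If $l>k$, then $n\in L^\infty H^k$, so $Lu\in L^2H^k$ by \eqref{tame}. Thus on each unit interval $u$ belongs to $\cH^k$ with $\theta=0$, and depends analytically on the data in that space. Lemma \ref{wave}(i) gives $w\in C_tH^r$, and $r\ge l$. \qed

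\section{Interaction of two fourth order waves}

\begin{proof}[Proof of Lemma \ref{wave}]
In both cases $k\ge\frac\theta2-\frac32$, so $r\ge k$. We normalize the inputs to have norm at most $1$.

\medskip
\noindent{\bf Step 1.} \emph{The product $h\bar h'$.}
Let $\xi_1,\xi_2$ be the frequencies of $h_K$ and $h'_J$, and let $\xi=\xi_1-\xi_2$. By symmetry we assume $J\le K$. We have $|\phi'(\xi_1)-\phi'(\xi_2)|\gtrsim|\xi|K^2$. Cut $I_0$ into $O(K^\theta)$ intervals on each of which
\[
\|Lh_K\|_{L^1L^2}\le\|h_K\|_K,\qquad\|Lh'_J\|_{L^1L^2}\le\|h'_J\|_J.
\]
By \eqref{bil}, every bilinear multiplier $B$ with symbol $O(\min(1,|\xi|))$ satisfies
\begin{equation}\label{hh}
\|P_MB(h_K,h'_J)\|_2\lesssim M^{-1/2}K^{\theta/2-1}\|h_K\|_K\|h'_J\|_J .
\end{equation}

Let $\Omega=\{|\xi_1+\xi_2|\ge C_0+|\xi|/2\}$. On $\Omega$ the phase
\[
\Phi=\phi(\xi_1)-\phi(\xi_2)-\omega(\xi)=\xi(\xi_1+\xi_2)\big(1+\varepsilon^2(\xi_1^2+\xi_2^2)\big)-\omega(\xi)
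\]
satisfies $|\Phi|\approx|\xi|K^3$. Let $\cA$ and $B_0$ be the sesquilinear multipliers with symbols $1_\Omega m(\xi)/\Phi$ and $1_{\Omega^c}m(\xi)$. Differentiating $y_0=\cA(h,h')$ in time gives
\begin{equation}\label{nf}
\cW(h,h')=y_0-W(t)y_0(0)-i\int_0^tW(t-s)F(s)\,ds,
\end{equation}
where $F=B_0(h,h')-\cA(Lh,h')+\cA(h,Lh')$.

Off $\Omega$ we have $M\approx J\approx K$. So \eqref{hh} gives $B_0(h,h')\in L^2H^r$, because $r+\frac\theta2-\frac32-2k\le0$. By the Cauchy--Schwarz inequality,
\[
\|P_M\cA(f_K,g_J)\|_{L^2}\lesssim M^{-1}K^{-3}\min(M,J)^{1/2}\|f_K\|_{L^2}\|g_J\|_{L^2}.
\]
We claim that $\cA$ maps $H^{k-\theta}\times H^k$ and $H^k\times H^{k-\theta}$ to $H^r$. When $J\approx K$, the relevant factor is
\[
\sum_{M\lesssim K}M^{r-1/2}K^{\theta-3-2k}.
\]
This is bounded, since $\theta-3-2k\le0$ and $r-\frac72+\theta-2k<0$. When $J\ll K\approx M$, the factor is at most
\[
K^{r-4+\theta-k}\sum_{J\ll K}J^{1/2-k}.
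\]
For $k>\frac12$ this is bounded because $\theta=0$ and $r\le k+4$. For $k\le\frac12$ it is bounded because $r-\frac72+\theta-2k<0$. The claim follows. Hence $y_0\in C(I_0;H^r)$ and $F\in L^2H^r$, which proves (i).

Assume from now on (L) and $k<0$. The same two sums show that $y_0\in C(I_0;L^2)$. For $M\ge2$, \eqref{hh} gives
\[
\|P_My_0\|_2\lesssim M^{-3/2}\sum_{K\gtrsim M}K^{\theta/2-4-2k}\lesssim M^{-5/2}.
\]
Thus $y_0\in L^2H^{9/4}$.

\medskip
\noindent{\bf Step 2.} \emph{Products containing $e$.}
Now $r=2k+3-\alpha$, and $\kappa+k>\max(0,r+\frac12)$. For $v\in L^\infty H^k$ and $M\lesssim N$, Bernstein's inequality gives
\[
\|P_M(e_N\,\overline{P_{\lesssim N}v})\|_2\lesssim M^{1/2}N^{-\kappa-k}.
\]
These terms are summable in $L^2H^r$. Up to symmetry and conjugation, only $h_N\overline{P_{\ll N}e}$ remains. The part of $e$ of size greater than $N$ again contributes $N^{1/2-\kappa-k}$. For the rest, Lemma \ref{prod}(i) gives
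\[
\|h_N\|_{L^\infty_xL^2_t}\sum_{R\le N}\|P_{\ll N}\Delta_Re\|_{L^2_xL^\infty_t}
\lesssim N^{\alpha-3}\|h_N\|_N\sum_{R\le N}R^{2-\kappa}\lesssim N^{k-r}\|h_N\|_N .
\]
So all products containing $e$ or $e'$ lie in $L^2H^r$. We apply $m(D)$ to them and add them to $F$ in \eqref{nf}. This proves the first assertion of (ii).

\medskip
\noindent{\bf Step 3.} \emph{The decomposition.}
Let $z_1=-i\int_0^tW(t-s)1_IF\,ds$, and let
\[
z_2=\sum_N\chi\Big(\frac{\tau+\omega(\xi)}{c_0N^4}\Big)P_Nz_1 .
\]
Then $z_2$ is slow, $\|z_1\|_{Z^k}+\|z_2\|_{Z^k}\lesssim T^{1/2}$, and $\|z_1-z_2\|_{L^2H^{k+4}}\lesssim1$. With $M\approx T^{-1/8}$, put
\[
z=z_2-W(t)(1-P_{\le M})y_0(0),\qquad y=y_0+z_1-z_2-W(t)P_{\le M}y_0(0).
\]
Since $y_0(0)\in L^2$, we have $\|z\|_{Z^k}\lesssim T^{1/2}+M^k$. The last term of $y$ is $O(T^{1/2}M^2)$ in $L^2(I;H^2)$. The function $y_0+z_1-z_2$ is $O(1)$ in $L^2(I;H^{9/4})$ and $O(T^{1/2})$ in $L^2(I;H^k)$. Interpolation completes the proof.
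\end{proof}

\section{Interaction of second and fourth order waves}

\subsection{The diagonal part}

\begin{proof}[Proof of Lemma \ref{flow}]
Let $h\in\cH^k$ be a solution, and put $X_K=\sum_{J\approx K}\|h_J\|_J$. Let $p_K$ be the symbol of $P_K$, and let $\cC_\nu$ have Fourier kernel
\[
d(\xi_1,\xi_2)\,\frac{p_K(\xi_1)^2-p_K(\xi_2)^2}{\phi(\xi_1)-\phi(\xi_2)}\,\hat\nu(\xi_1-\xi_2).
\]
Since $p_K$ is even, the quotient is $O(K^{-4})$. The kernel is supported in $\lr{\xi_1}\approx\lr{\xi_2}\approx K$, and it vanishes unless $K\gtrsim N_0$. The operators $\cC_\nu$ and $\cD_\nu$ are symmetric, and $[\phi(D),\cC_\nu]=[P_K^2,\cD_\nu]$. Therefore
\[
\frac d{dt}\big(\|h_K\|_{L^2}^2+\lr{\cC_\nu h,h}\big)=\lr{\cC_{\nu_t}h,h}+2\im\lr{Lh,\cC_\nu h}+2\im\lr{F_K,h_K}.
\]
The Cauchy--Schwarz inequality and Lemma \ref{prod}(ii) give
\begin{gather*}
|\lr{\cC_\nu h,h}|\lesssim AK^{\alpha-7/2}X_K^2,\\
\|\cC_\nu h\|_2\lesssim AK^{\theta-4}X_K,\qquad\|\cC_{\nu_t}h\|_2\lesssim AK^{\theta-2}X_K .
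\end{gather*}
Also $\|Lh_J\|_2\lesssim K^\theta X_K$ for $J\approx K$. After integration in time, all terms containing $\cC$ are thus $O(AN_0^{-1/2}X_K^2)$. Put $X=\|h\|_{\cH^k}$ and $Y^2=\sum K^{2k}\|h_K\|^2_{L^\infty L^2}$. We obtain
\[
Y^2\lesssim\|f\|_{H^k}^2+AN_0^{-1/2}X^2+\|F\|_{\cN}X .
\]
The equation and Lemma \ref{prod}(ii) give
\[
X\lesssim Y+A(XY)^{1/2}+\|F\|_{\cN},\qquad\text{so}\qquad X\lesssim(1+A^2)Y+\|F\|_{\cN}.
\]
For large $N_0$ the asserted estimate follows, and with it uniqueness. The same proof applies with $k+\theta$ in place of $k$.

If $\psi$, $f$ and $F$ have bounded spatial frequencies, a solution exists in every $\cH^s$, because $\cD_\nu$ is then bounded on every $H^s$. Fix such $f$ and $F$. The solutions are bounded in $\cH^{k+\theta}$, so the second estimate in \eqref{diag} shows that they are Lipschitz from $\psi\in H^{-\alpha}$ to $\cH^k$. Density, first in $\psi$ and then in $(f,F)$, gives existence and strong continuity. The first estimate in \eqref{diag} and a Neumann series give analyticity.
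\end{proof}

\subsection{The off-diagonal part}

Let $\|\bu\|_{\cY}\le1$, and let $z$ be slow with $\|z\|_{Z^{-\alpha}}\le1$. Choose a sequence $c_N$, bounded in $\ell^2$, such that $a_N\le N^\alpha c_N$ and $2^{-1/4}\le c_{2N}/c_N\le2^{1/4}$. In both (L) and (H) we have $\kappa\le4$ and $\kappa-4\le k-\theta$. Hence
\[
\|Qh\|_{\cE}\lesssim\|h\|_{\cH^k}+\|Lh\|_{L^2H^{\kappa-4}}\lesssim1 .
\]
We write
\[
G_\nu(\bu)=\sum_NG_N+\nu e+\cO_\nu Qh,\qquad G_N=\nu_NP_{\le N/C_0}\Pi h+P_{\le N/C_0}(\nu_N\Pi h).
\]

Since $z$ is slow, the first term of $G_N$ has $|\xi|\approx N$ and $|\tau|\ll\phi(\xi)$. The second has $|\tau|\approx N^4$ and $\phi(\xi)\ll|\tau|$. So $G_N$ has size $\approx N$, and $\Pi G_N=0$. Lemma \ref{prod}(i) gives
\begin{equation}\label{GN}
\|G_N\|_2\lesssim N^\alpha c_N\sum_{J\lesssim N}\beta(N,J)J^{-k}.
\end{equation}
We also have $\sum_NL^{-1}G_N\in C(\R;H^k)$ with bounded norm. Indeed, the first term of $G_N$ has frequency $\approx N$ and contributes
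\[
N^{k+\alpha-4}c_N\|P_{\le N/C_0}\Pi h\|_{L^\infty_{t,x}}\lesssim
\begin{cases}N^{\alpha-7/2}&\text{in case (L)},\\ c_N&\text{in case (H)}.\end{cases}
\]
For the second, use $\|\nu_NP_{\approx N}\Pi h\|_{L^\infty L^1}\lesssim N^{\alpha-k}$. It contributes at most $N^{\alpha-4+\max(-k,1/2)}\log N\lesssim N^{-1/2}$.

Next let $g\in L^2_{t,x}$, and consider $\Delta_{R'}(\nu_N\Delta_Rg)$. The two largest of $N,R,R'$ are comparable. With $M=\max(R,R')$, Lemma \ref{prod}(iii) gives
\begin{equation}\label{ee}
\|\Delta_{R'}(\nu\Delta_Rg)\|_2\lesssim M^\alpha c_M\,\gamma(M,\min(R,R'))\|\Delta_Rg\|_2 .
\end{equation}
If $R\ll N$, then $\nu_N\Delta_Rg$ has $|\xi|\approx N$ and $|\tau|\le\phi(\xi)/2$, so $\Pi$ annihilates it. Thus $P_K\Pi(\nu_N\Delta_Rg)$ vanishes unless $\max(N,K)\approx R$. By Lemma \ref{prod}(iii), and by Lemma \ref{prod}(i) applied to the test function $\Pi P_K(1_Iv)$, we have for $K\lesssim R$
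\begin{equation}\label{eh}
\begin{aligned}
\|P_K\Pi(\nu\Delta_Rg)\|_2&\lesssim R^\alpha c_R\,\gamma(R,K)\|\Delta_Rg\|_2,\\
\|P_K\Pi(\nu\Delta_Rg)\|_K^*&\lesssim R^\alpha c_R\,\beta(R,K)\|\Delta_Rg\|_2 .
\end{aligned}
\end{equation}
The terms of $\cO_\nu g$ differ from $\nu_Ng$ only by bounded spatial projections. So \eqref{ee} and \eqref{eh} also hold with $\cO_\nu$ in place of $\nu$.

\begin{proof}[Proof of Lemma \ref{low}]
By \eqref{GN} and \eqref{eh}, we must bound the three quantities in the table below for $1\le J\lesssim N$. It suffices to check $J=1$, $N^{1/3}$ and $N$. The entries are the resulting powers of $N$ when $\delta=0$.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccc}
&J=1&J=N^{1/3}&J=N\\\hline
N^{\kappa-4+\alpha}\beta(N,J)J^{-k}&\alpha-\frac52+\frac k3&\frac{7\alpha}6-\frac{29}{12}&2\alpha-5-\frac{2k}3\\
N^{\alpha-\kappa}\beta(N,J)J^{k}&\alpha-\frac52-\frac k3&\frac{7\alpha}6-\frac{29}{12}&2\alpha-5+\frac{2k}3\\
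N^{\alpha-\kappa}\gamma(N,J)J^{k-\theta}&\alpha-\frac52-\frac k3&\frac\alpha3-\frac56&\frac32-\alpha+\frac{2k}3
\end{array}
\]
Under (L), the last entry is at most $0$ and all the others are negative. A small $\delta>0$ makes all of them negative. This bounds $\sum L^{-1}G_N$ in $\cE$ and $\Pi G_\nu(\bu)$ in $\cN$.

For $g\in\{e,Qh\}$, use \eqref{ee} with $\gamma(M,R)\le R^2M^{-1/2}$. We get
\[
(R')^{2+\delta}\|\Delta_{R'}L^{-1}Q(\nu\Delta_Rg)\|_2\lesssim M^{\alpha-5/2-k/3+\delta},
\]
and the same for $\cO_\nu$. The exponent is negative. Since $\kappa\le2+\delta$, this controls the second part of the $\cE$ norm. Bernstein's inequality in $t$ then controls the norm in $C(\R;L^2)\subset C(\R;H^k)$.

Every bound above gains a fixed power of the largest frequency. We may therefore weaken $a_N\lesssim N^\alpha$ to $a_N\lesssim N^{\alpha+\delta'}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{high}]
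Under (H) we have
\[
\max(\tfrac32,\theta+\tfrac12)<k\le4-\alpha=\kappa-\tfrac12,\qquad\kappa>\max(2,\alpha),\qquad k+2\alpha\le6 .
\]
Since $\beta(N,J)\lesssim N^{-1/2}J^{1+\theta/4}$ and $\gamma(N,J)\le N^{-1/2}J^2$, it follows that
\begin{equation}\label{sum}
\sum_J\big(\beta(N,J)J^{-k}+\gamma(N,J)J^{-\kappa}\big)\lesssim N^{-1/2}.
\end{equation}

\noindent{\bf Step 1.} \emph{The bound in $\cE$.}
Let $g\in\{e,Qh\}$ and $d_R=R^\kappa\|\Delta_Rg\|_2$. By \eqref{GN}, \eqref{ee} and \eqref{sum},
\[
\|\Delta_{R'}G_\nu(\bu)\|_2\lesssim(R')^{\alpha-1/2}c_{R'}+(R')^{1/2+\alpha-\kappa}.
\]
After multiplication by $(R')^{\kappa-4}$ this is square summable.

For the norm in $C(\R;H^k)$, we have already treated $G_N$. The terms $\nu_N\Delta_{\ll N}g$ have frequency $\approx N$. They contribute $N^{k+\alpha-4}c_N\|g\|_{L^\infty_{t,x}}\lesssim c_N$, which is square summable. In all other terms $R'\lesssim R$. By \eqref{ee} and Bernstein's inequality they contribute
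\[
\sum_R\sum_{R'\lesssim R}(R')^{k-3/2}R^{\alpha-\kappa}c_Rd_R\lesssim\sum_RR^{k+2\alpha-6}c_Rd_R\lesssim1 .
\]

\noindent{\bf Step 2.} \emph{The term $\Pi\cO_\nu h=\Pi\cO_\nu Qh$.}
In $\Pi(\nu_NP_{\le N/C_0}Qh)$, only the part of $Qh$ of size $\gtrsim N$ contributes. Its $L^2L^\infty$ norm is
\[
\lesssim N^{-4}\sum_JJ^{1/2+\theta-k}\lesssim N^{-4}.
\]
So this term has frequency $\approx N$ and is $O(c_N)$ in $L^2H^k$. The term $P_{\le N/C_0}(\nu_NQh)$ is $O(N^{\alpha+\theta-7/2})$ in $L^2H^k$, and $\alpha+\theta<\frac72$. Thus $\Pi\cO_\nu h\in L^2H^k$.

\medskip
For the last estimate, fix the output frequency $K$ and a large dyadic constant $C_1$. Split $\bu=\bu'+\bu''$ with $\bu'=\Delta_{\le K/C_1}\bu$. Let $F'$ and $F''$ be the corresponding parts of $P_K\Pi(\nu L^{-1}QG_\nu(\bu))$.

\medskip
\noindent{\bf Step 3.} \emph{The term $F''$.}
Put
\[
\lambda(R,J)=\min(1,J^{3/2}R^{-1/2}),\qquad\rho=\tfrac12-\tfrac\theta4,\qquad\mu=\kappa-\tfrac12-k=4\max(0,\alpha-2).
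\]
Then $\beta(R,J)\lesssim J^{-\rho}\lambda(R,J)$ and $\gamma(R,J)=J^{1/2}\lambda(R,J)$. Only sizes $J\gtrsim K$ occur in $\bu''$. For $R\gtrsim K$, \eqref{GN} and \eqref{ee} give
\begin{align*}
\|\Delta_RG_\nu(\bu'')\|_2&\lesssim R^\alpha\sum_{K\lesssim J\lesssim R}\lambda(R,J)\big(J^{-k-\rho}+J^{-k-\mu}\big)\\
&\lesssim R^\alpha K^{-k}\lambda(R,K)(K^{-\rho}+K^{-\mu}).
\end{align*}
Here the sizes $J\gg R$ are dominated by the term $J=R$, and the last inequality uses $k>\frac32$. By \eqref{eh},
\[
K^k\big(\|F''\|_K^*+K^{-\theta}\|F''\|_2\big)\lesssim(K^{-\rho}+K^{1/2-\theta})(K^{-\rho}+K^{-\mu})\sum_{R\gtrsim K}R^{2\alpha-4}\lambda(R,K)^2 .
\]
The last sum is $\lesssim(K^{2\alpha-4}+K^{6\alpha-12})\log2K$. If $\alpha\le2$, the right side is $O(K^{-1/4}\log2K)$. If $\alpha>2$, then $\frac12-\theta\le-\rho$, and the relevant exponents are
\[
6\alpha-12-2\rho=7\alpha-\tfrac{29}2<0,\qquad6\alpha-12-\rho-\mu=\tfrac{5\alpha}2-\tfrac{21}4<0 .
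\]
In both cases we can sum over $K$.

\medskip
\noindent{\bf Step 4.} \emph{The term $F'$.}
We may assume $K\ge C_1$, since otherwise $\bu'=0$. Consider the contribution of $\nu_N$ to $G_\nu(\bu')$. It must have size $\gtrsim K$, so $N\gtrsim K$, and the outer wave has frequency $\lesssim N$. The output then has time frequency $O(N^2+(K/C_1)^4)$, which must be $\approx K^4$. Hence $N\gtrsim K^2$, the outer wave has frequency $\approx N$, and the contribution is
\[
P_K\Pi(\nu g^N),\qquad g^N=L^{-1}(\nu_Nu').
\]
By Lemma \ref{prod} and \eqref{sum}, $\|g^N\|_2\lesssim N^{\alpha-9/2}c_N$.

Let $(\tau_1,\eta_1)$ and $(\tau_2,\eta_2)$ be the frequencies of the outer and inner waves, so that $|\tau_j|=\omega(\eta_j)$. If $\xi$ is the output frequency, then
\[
|\eta_1+\eta_2-\xi|\le|\xi|/100,\qquad|\tau_1+\tau_2+\phi(\xi)|\le\phi(\xi)/50 .
\]
In particular $\eta_1\eta_2<0$. There are two possibilities.
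\begin{itemize}
\item[(a)] $\tau_1\tau_2>0$. Then $N\approx K^2$, and the two waves travel in opposite directions.
\item[(b)] $\tau_1\tau_2<0$. By the mean value theorem, $|\omega'(\eta_1)|$ is within ten percent of $\phi(\xi)/|\xi|$, which is at most $|\phi'(\xi)|/2$. In particular $N\approx K^3$.
\end{itemize}
In both cases $|\omega'(\eta_1)|\le\frac23|\phi'(\xi)|$. We may insert this restriction and apply Lemma \ref{prod}(ii) to the product of the outer wave and the test function. Since $2\alpha<\frac92$ and $N\gtrsim K^2$, we get
\[
K^k\|P_K\Pi(\nu g^N)\|_K^*\lesssim K^{k+\theta/2-3/2}N^{2\alpha-9/2}c_N\lesssim K^{k+\theta/2+4\alpha-21/2}c_N .
\]

It remains to bound the $L^2$ norm. In case (a), $g^N$ is $N^{-4}$ times an average of translates of $\nu_Nu'$. Split both waves according to the signs of $\tau_j$ and $\eta_j$. Apply \eqref{bil} to the pairs that travel in opposite directions, and put $u'$ in $L^\infty_{t,x}$. This gives the bound $N^{2\alpha-9/2}c_N$. In case (b), \eqref{eh} gives $K^{1/2}N^{2\alpha-9/2}c_N$. Therefore
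\[
K^{k-\theta}\|P_K\Pi(\nu g^N)\|_2\lesssim\big(K^{k-\theta+4\alpha-9}+K^{k-\theta+6\alpha-13}\big)c_N .
\]
We list the exponents of $K$ in the last two displays.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccc}
&k+\frac\theta2+4\alpha-\frac{21}2&k-\theta+4\alpha-9&k-\theta+6\alpha-13\\\hline
\alpha\le\frac32&3\alpha-\frac{13}2&3\alpha-5&5\alpha-9\\
\frac32\le\alpha\le2&4\alpha-8&\alpha-2&3\alpha-6\\
\alpha\ge2&0&6-3\alpha&2-\alpha
\end{array}
\]
None is positive. So $F'$ contributes $O(c_{K^2}+c_{K^3})$, which is square summable in $K$.
\end{proof}

\section{Proof of Theorem \ref{ill}}

In this section $w=W(t)w_0+\cW(u,u)$ is the full wave, with $n_0=\re w_0$ and $n_1=\omega(D)\im w_0$. Away from frequency zero, the $H^l$ norm of $w$ is equivalent to the norm of $(n,n_t)$. The second iterates are
\[
u^{(2)}=-i\int_0^tS(t-s)\big[\re(W(s)w_0)\,S(s)E_0\big]ds,\qquad w^{(2)}=\cW(SE_0,SE_0).
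\]

\begin{lem}\label{wiener}
Let $s\ge0$ and $\mathsf m=\|\lr\xi^s\hat E_0\|_{L^1}+\|\lr\xi^s\hat w_0\|_{L^1}$. If $t\mathsf m$ is small, then at time $t$
\[
\|u-SE_0-u^{(2)}\|_{H^s}+\|w-Ww_0-w^{(2)}\|_{H^s}\lesssim(t\mathsf m)^2\|E_0\|_{H^s}.
\]
\end{lem}

\begin{proof}
The norm $\|\lr\xi^s\hat f\|_{L^1}$ defines an algebra that acts on $H^s$, and both free flows preserve it. So $u$ and $w$ are $O(\mathsf m)$ in this norm, and $\|u\|_{H^s}\lesssim\|E_0\|_{H^s}$. Both nonlinearities contain a factor $u$. Hence $u-SE_0$ and $w-Ww_0$ are $O(t\mathsf m\|E_0\|_{H^s})$ in $H^s$. Insert this once more in Duhamel's formula.
\end{proof}

Fix $f$ such that $\hat f$ is smooth, even, positive on $(-1,1)$ and zero elsewhere. Let $\mu$ and $c$ be small, and let $N\to\infty$. In Cases 1--5 the data have norm $O(\mu)$ and nonnegative Fourier transforms. In the frequency region considered, the phase in the second iterate is at most $1/t$, so no cancellation occurs. The second iterate there has $H^s$ norm $\approx t\mathsf m\|E_0\|_{H^s}$, and it dominates the error in Lemma \ref{wiener}.

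\medskip
\noindent{\bf Case 1.} $k>l+4$ and $l\ge-\frac52$.
Take $E_0=\mu f$, $w_0=\mu N^{-l}e^{iNx}f$, $s=\max(l,0)$ and $t=cN^{-4}$. Then $\mathsf m\approx\mu N^{s-l}$. Frequencies near $N$ give $\|u(t)\|_{H^k}\gtrsim\mu^2N^{k-l-4}$.

\medskip
\noindent{\bf Case 2.} $l>k+4$ and $k\ge0$.
Take $E_0=\mu(1+N^{-k}e^{iNx})f$, $w_0=0$, $s=k$ and $t=cN^{-4}$. Frequencies near $N$ give $\|w(t)\|_{H^l}\gtrsim\mu^2N^{l-k-4}$. If instead $l>k+4$ and $k<0$, then Case 3 or Case 4 applies.

\medskip
\noindent{\bf Case 3.} $k<-\frac32$.
Let $k_1=\max(k,-2)$. Take $E_0=\mu N^{-k_1}e^{iNx}f$, $w_0=0$, $s=0$ and $t=cN^{-3}$. The frequencies $\frac12\le|\xi|\le1$ give $\|w(t)\|_{H^l}\gtrsim\mu^2N^{-3-2k_1}$.

\medskip
For the next two cases let $\xi_1=N$. By the intermediate value theorem there is $\xi_2\in(-N,-N+1)$ with $\phi(\xi_1)-\phi(\xi_2)=\omega(\xi_1-\xi_2)$. Put $f^N(x)=f(x/N^3)$, $s=0$ and $t=\min(c,T)$. The phase stays $O(1)$ when $\xi_1$ and $\xi_2$ move by $O(N^{-3})$.

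\medskip
\noindent{\bf Case 4.} $l>2k+\frac32$ and $k\ge-\frac32$.
Take $E_0=\mu N^{-k-3/2}(e^{i\xi_1x}+e^{i\xi_2x})f^N$ and $w_0=0$. Then $\mathsf m\approx\mu N^{-k-3/2}\le\mu$. Frequencies near $\xi_1-\xi_2$ give $\|w(t)\|_{H^l}\gtrsim t\mu^2N^{l-2k-3/2}$.

\medskip
In Cases 1--4, let $\mu\to0$ slowly as $N\to\infty$. The data tend to zero while the solutions are unbounded, so the solution map is discontinuous at the origin.

\medskip
\noindent{\bf Case 5.} $l<-\frac32$ and $k\ge-\frac32$.
Take $E_0=\mu N^{-k-3/2}e^{i\xi_2x}f^N$, and compare $w_0=0$ with $w_0=\mu e^{i(\xi_1-\xi_2)x}f^N$. The data differ by $O(N^{l+3/2})$, which tends to zero. Near frequency $\xi_1$, the two functions $u(t)$ differ by $\gtrsim t\mu^2$ in $H^k$. This proves (ii), since for $k<-\frac32$ it follows from Case 3.

\medskip
\noindent{\bf Case 6.} $l<-\frac52$.
Take $E_0=\mu f$ and $w_0=\mu N^{5/2}e^{iNx}f$, so that $w_0\to0$ in $H^l$. We work on $0\le t\le1/N$. With $\vartheta=Nx-\omega(N)t$ we have
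\[
n^0=be^{i\vartheta}+\bar be^{-i\vartheta},\qquad b=\tfrac\mu2N^{5/2}g .
\]
In every Sobolev norm, $g=O(1)$, $g_t=O(N)$, and $g(s/N,x)\to f(x-2\varepsilon s)$ uniformly for $0\le s\le1$. Put $\mathcal R=(1+\phi(D))^{-1}$ and
\begin{gather*}
V=-\frac{2|b|^2}{\phi(N)},\qquad U=E_0\exp\Big(-i\int_0^tV\,dt'\Big),\qquad F=-\frac{2\re(b^2e^{2i\vartheta})}{\phi(N)}\,U,\\
U_1=-\mathcal R(n^0U),\qquad U_2=-\mathcal RF .
\end{gather*}
Then $U=O(1)$ and $U_t=O(N)$ in every Sobolev norm. On a wave $e^{ijNx}a$ with $j\ne0$ and $a$ bounded in $H^\infty$, the operator $\mathcal R$ acts as $\phi(jN)^{-1}$ up to a relative error $O(1/N)$. Hence $U_1=O(N^{-3/2})$ and $U_2=O(N^{-3})$ in $L^2\cap L^\infty$. In $L^2$ we have
\begin{gather*}
LU=VU+O(1),\qquad LU_1=n^0U+O(N^{1/2}),\qquad LU_2=F+O(1),\\
n^0U_1=VU+F+O(1),\qquad n^0U_2=O(1).
\end{gather*}
So $v=U+U_1+U_2$ satisfies $\|(L-n^0)v\|_{L^2}\lesssim N^{1/2}$. By \eqref{mass}, $\|(n-n^0)v\|_{L^2}\lesssim1$. Since $n$ is real, the $L^2$ energy estimate gives $\|u-v\|_{L^2}\lesssim N^{-1/2}$. Consequently
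\[
u(1/N)\to E_0\exp\Big(\frac{i\mu^2}{2\varepsilon^2}\int_0^1f(x-2\varepsilon s)^2\,ds\Big)\ne E_0\quad\text{in }L^2 .
\]
Continuity of the solution map at $(E_0,0,0)$ would imply $u(1/N)\to E_0$ in $H^k$. This contradiction completes the proof of (i). \qed

\end{document}
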